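\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sinf}{\widehat{\mathcal{S}}_\infty}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
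\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Tens}{Tens}

\title{Wrapping at infinity and singular compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute morphisms in the formal punctured neighborhood of infinity of a localization $\cS=\cC/\cK$ as the failure of wrapping in the source to commute with wrapping in the target. There is no condition on the Serre functor, and the locally proper category $\cC$ need only be smooth along $\cS$. We then prove that every dg category of finite type has such a compactification, even though, as Efimov showed, it may have no smooth one. We also determine exactly when the earlier formula of Kuwagaki--Shende holds, and show what survives for arbitrary dg categories.
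\end{abstract}

Fix a field $\bK$. Efimov's algebraizable formal punctured neighborhood of infinity $\Sinf$ of a dg category $\cS$ is formed from the representable $\cS$-modules by working modulo operators of finite rank \cite{Efimov}. One would like to compute it from a compactification, that is, from a localization sequence
\begin{equation}\label{seq}
0\to\cK\xrightarrow{j}\cC\xrightarrow{i^L}\cS\to0
\end{equation}
in which $\cC$ is locally proper (its Hom complexes have finite dimensional total cohomology). Write $i:\Mod\cS\to\Mod\cC$ for restriction. When $\cC$ is smooth and its Serre functor preserves $\cK$, Kuwagaki and Shende \cite{KS} proved
\begin{equation}\label{KS}
\Hom_{\Sinf}(c,d)=\Cone\big(\Hom_{\Mod\cC}(ii^Lc,d)\to\Hom_{\Mod\cC}(c,ii^Ld)\big),
\end{equation}
and recovered from this a theorem of Ganatra--Gao--Venkatesh on Rabinowitz Fukaya categories \cite{GGV}.

Both hypotheses restrict $\cS$ itself. The free algebra on two generators has smooth compactifications, but \eqref{KS} holds for none of them (Example \ref{ex:free}). Moreover, there are categories of finite type with no smooth compactification at all \cite{EfimovCompact}. Here we give a formula which applies to every category of finite type.

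The \emph{graph} of a functor $f:\cC\to\cS$ is the bimodule $\Gamma_f(x,s)=\Hom_\cS(fx,s)$. We say that $\cC$ is \emph{smooth along} $\cS$ if the graph of $i^L$ is perfect. This is automatic when $\cC$ is smooth, but it allows singularities at infinity. A \emph{wrapping} of $d\in\cC$ is a morphism $d\to d'$ in $\cC$ with cone in $\cK$. The wrappings of $d$ form a filtered system with colimit $ii^Ld$.

\begin{theorem}\label{main}
In \eqref{seq}, let $\cC$ be locally proper and smooth along $\cS$. Then, naturally in $c,d\in\cC$,
\begin{equation}\label{formula}
\Hom_{\Sinf}(c,d)=\Cone\Big(\varinjlim_{d\to d'}\Hom_{\Mod\cC}(ii^Lc,d')\to\Hom_{\Mod\cC}(c,ii^Ld)\Big),
\end{equation}
where the colimit is over wrappings. More precisely, $c\mapsto ii^Lc$ identifies $\Sinf$ with a full subcategory of $(\Mod\cC)/\cC$, and $c\mapsto\Hom(j(-),c)$ identifies it with a full subcategory of $\cK^{pp}/\cK$.
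\end{theorem}

Here $\cK^{pp}$ denotes the pseudo-perfect modules, those with values in $\Perf\bK$. Wrapping $c$ as well, we may write the right side of \eqref{formula} as
\begin{equation}\label{interchange}
\Cone\Big(\varinjlim_{d'}\varprojlim_{c'}\Hom_\cC(c',d')\longrightarrow\varprojlim_{c'}\varinjlim_{d'}\Hom_\cC(c',d')\Big).
\end{equation}

\begin{corollary}\label{sharp}
In the situation of Theorem \ref{main}, formula \eqref{KS} holds for all $c,d$ if and only if the right adjoint $i^R$ of $i$ vanishes on $\cK$. If $\cC$ is smooth, with Serre functor $\Phi$, this happens if and only if $\Phi^{-1}\cK\subset\cK$.
\end{corollary}

Our main task is to show that the compactifications required by Theorem \ref{main} exist. We call a category \emph{proper} if it is locally proper and generated by one object. It is of \emph{finite type} if it is $\Perf R$ for a homotopically finitely presented dg algebra $R$ \cite{TV}.

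\begin{theorem}\label{nagata}
A dg category $\cS$ is of finite type if and only if it admits a sequence \eqref{seq} in which $\cC$ is proper and smooth along $\cS$, and $\cK$ is generated by one object. Without the condition on $\cK$, one obtains exactly the localizations of categories of finite type.
\end{theorem}

Thus Kontsevich's conjecture on smooth compactifications, disproved in \cite{EfimovCompact}, becomes true once singularities are permitted at infinity. In particular, for $\cS$ of finite type, $\Sinf$ is always computed by wrapping, and always embeds in the singularity category of a proper dg algebra.

For arbitrary $\cS$ this is false, but it can be repaired by enlarging the class of wrappings. As we will see, local properness of $\cC$ alone gives a natural map from the right side of \eqref{formula} to the left.

\begin{theorem}\label{all}
\begin{enumerate}
\item Every small dg category $\cS$ admits a sequence \eqref{seq} with $\cC$ locally proper, such that $c\mapsto ii^Lc$ identifies $\Sinf$ with a full subcategory of $(\Mod\cC)/\cC^{pp}$. Thus \eqref{formula} holds with the colimit taken over all pseudo-perfect modules $d'$ mapping to $ii^Ld$.
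\item There is a dg category $\cS$ such that, for every sequence \eqref{seq} with $\cC$ locally proper, the natural map in \eqref{formula} fails to be an isomorphism for some $c,d$.
\end{enumerate}
\end{theorem}

\begin{remark}
For smooth $\cC$, the embedding in $\cK^{pp}/\cK$ is Efimov's theorem \cite{Efimov}, and \eqref{formula} can be deduced formally from it. The sufficiency of $\Phi^{-1}\cK\subset\cK$ in Corollary \ref{sharp} is what is proved in \cite{KS}. Invariance under the Serre functor is also assumed in Gao's recent duality theorem for the punctured neighborhood \cite{Gao}.

The closest precedent for Theorem \ref{nagata} is Efimov's version of Wall's finiteness obstruction \cite{EfimovWall}. It produces a smooth compactification when the class of the diagonal comes from $K_0(\cS)\otimes K_0(\cS^{\op})$. We carry out such an argument, based on Mather's trick \cite{Mather}, relative to a singular proper category. The new point is that this category can always be chosen so as to cancel the obstruction (Lemma \ref{euler}).
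\end{remark}

\begin{remark}
Compositions are described in \cite{KS} on cohomology. Theorem \ref{main} gives them at chain level, as matrix multiplication; see Appendix \ref{strict}.
\end{remark}

\begin{remark}
When $\cS$ is smooth, the hypothesis that $\cC$ be smooth along $\cS$ is necessary and sufficient for the version of Theorem \ref{main} with arbitrary $\cS$-modules; see Appendix \ref{necessity}. We do not know whether every smooth $\cS$ has such a compactification. Those not covered by Theorem \ref{nagata} are covered only by Theorem \ref{all}(1).
\end{remark}

Three examples precede the proofs.

\begin{example}[Free algebras]\label{ex:free}
Let $R=\bK\langle x_1,\dots,x_n\rangle$ with $n\ge2$, and $\cS=\Perf R$. This is obtained from the Kronecker quiver with $n+1$ arrows by inverting one arrow, so Theorem \ref{main} applies.

On the other hand, \eqref{KS} fails for every locally proper $\cC$ which is smooth along $\cS$. Indeed, let $M=\bK$ be the trivial module. Since the graph is perfect and $M$ is pseudo-perfect, $iM$ lies in $\cC$. If $i^R\cK=0$, then
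\[
\Hom_\cS(M,i^Ld)=\varinjlim_{d\to d'}\Hom_\cC(iM,d')=\Hom_\cC(iM,d)
\]
is finite dimensional for all $d$. But $R$ is a summand of some $i^Ld$, and $\mathrm{Ext}^1_R(\bK,R)=\mathrm{coker}(R\to R^n)$ is infinite dimensional.
\end{example}

\begin{example}[Singular compactifications]
Let $Y$ be any proper $\bK$-scheme and $x:X\to Y$ the inclusion of a smooth open subscheme, with complement $Z$. Take $\cC=\Perf Y$ and $\cK=\Perf_ZY$. The graph bimodule is the structure sheaf of the graph of $x$ in $Y\times X$. It is perfect, since its support is closed and lies in the open set $X\times X$, where it is the diagonal. So Theorem \ref{main} applies.

Here $i^R\cK=0$. Indeed, on an affine open where $Z=V(f_1,\dots,f_r)$, the \v Cech complex exhibits $x_*x^*E$ as a finite extension of complexes on each of which some $f_m$ is invertible, while every $f_m$ acts nilpotently on an object of $\cK$. Hence for $E,F\in\Perf Y$,
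\[
\Hom_{\widehat{\Perf(X)}_\infty}(E,F)=\Cone\big(\Hom_Y(x_*x^*E,F)\to\Hom_Y(E,x_*x^*F)\big).
\]
No resolution of singularities is involved, so this is valid in every characteristic.
\end{example}

\begin{example}[Partially wrapped Fukaya categories]
Let $W$ be a Weinstein manifold, and let $\Lambda_0\subset\Lambda$ be mostly Legendrian stops with $\Fuk(W,\Lambda)$ smooth and proper. Stop removal \cite{GPS} presents $\cS=\Fuk(W,\Lambda_0)$ as a localization of $\cC=\Fuk(W,\Lambda)$, and $ii^LM$ is the colimit of the negative wrappings $M^-$ of $M$ in the complement of $\Lambda_0$. Any filtered systems in $\cC$ with the correct colimits may be used in \eqref{interchange}, so
\[
\Hom_{\Sinf}(L,M)=\Cone\Big(\varinjlim_{M^-}\varprojlim_{L^-}\Hom_\cC(L^-,M^-)\to\varinjlim_{M^-}\Hom_\cC(L,M^-)\Big).
\]
For $\Lambda_0=\emptyset$ and $\Lambda$ a total stop, it is checked in \cite{KS} that the Serre functor preserves $\cK$. The first colimit is then constant, and one finds the formula of \cite{GGV}. The formula above needs no such check and allows any $\Lambda_0$.
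\end{example}

\vspace{2mm}
We now turn to the proofs, beginning with Theorem \ref{main}. Theorem \ref{all} is proved in Appendix \ref{arbitrary}.
\vspace{2mm}

All operations are derived, and modules are right modules. Unless we list its objects, a small dg category is identified with its category of perfect modules. In particular, $\cC\otimes\cS^{\op}$ is the category of perfect bimodules, and $c\otimes s$ is the bimodule $\Hom(-,c)\otimes\Hom(s,-)$. We write $\Delta$ for the diagonal bimodule, $V^*$ for the linear dual, and $N/P$ for the cone of $P\to N$.

The graph $\Gamma_f$ is both the restriction of $\Delta_\cS$ in the first variable and the induced bimodule $(1\otimes f)\Delta_\cC$. By the second description, if $f$ has perfect graph then so does any composite $gf$. We write $\Gamma$ for the graph of $i^L$.

Let $\Calk$ be the dg category of complexes with morphisms $\Hom_\bK(V,W)/(W\otimes V^*)$. A $\cC$-module $M$ determines a functor $\overline M\in\Fun(\cC^{\op},\Calk)$, which vanishes when $M$ is pseudo-perfect. By definition, morphisms in $\Sinf$ are natural transformations between the functors attached in this way to representable $\cS$-modules. Natural transformations are computed by Hochschild cochains (see \cite{Efimov} or \cite[\S2]{GGV}), so there is an exact triangle
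\begin{equation}\label{triangle}
\Fin_\cC(M,N)\to\Hom_{\Mod\cC}(M,N)\to\Hom(\overline M,\overline N),
\end{equation}
where $\Fin_\cC(M,N):=\Hom(\Delta_\cC,N\otimes M^*)$ is a Hom of bimodules.

\begin{lemma}\label{adjunction}
For $M\in\Mod\cS$ and $N\in\Mod\cC$ we have $\Fin_\cC(iM,N)=\Hom(\Gamma,N\otimes M^*)$. For $M,N\in\Mod\cS$, restriction gives $\Hom(\overline M,\overline N)=\Hom(\overline{iM},\overline{iN})$.
\end{lemma}
\begin{proof}
The first claim is adjunction in the second variable. Since $(i^L\otimes1)\Gamma=(i^Li\otimes1)\Delta_\cS=\Delta_\cS$, adjunction in the first variable then gives $\Fin_\cC(iM,iN)=\Fin_\cS(M,N)$. The second claim follows from \eqref{triangle} and the full faithfulness of $i$.
\end{proof}

Recall \cite{Drinfeld} that morphisms in the quotient by a stable subcategory $\cP$ are given by a filtered colimit over the objects of $\cP$ mapping to the target:
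\begin{equation}\label{quotient}
\Hom_{(\Mod\cC)/\cP}(M,N)=\varinjlim_{P\to N}\Hom_{\Mod\cC}(M,N/P).
\end{equation}
If $\cP\subset\cC^{pp}$, then $M\mapsto\overline M$ descends to a functor
\[
\rho_\cP:(\Mod\cC)/\cP\to\Fun(\cC^{\op},\Calk).
\]
Since $\overline{N/P}=\overline N$, the triangle \eqref{triangle} shows that the fiber of $\rho_\cP$ on morphisms from $M$ to $N$ is
\begin{equation}\label{defect}
\varinjlim_{P\to N}\Fin_\cC(M,N/P).
\end{equation}

When $\cC$ is locally proper we may take $\cP=\cC$. Any filtered system in $\cC$ with colimit $N$ is then cofinal in \eqref{quotient} and \eqref{defect}. In particular, the right side of \eqref{formula} is $\Hom_{(\Mod\cC)/\cC}(ii^Lc,ii^Ld)$. By Lemma \ref{adjunction}, $\rho_\cC$ maps it to the left side. This is the natural map mentioned above.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\in\Mod\cS$. Since $\Gamma$ is perfect, $\Fin_\cC(iM,-)$ preserves colimits by Lemma \ref{adjunction}. So for $\cP=\cC$ and source $iM$, the complex \eqref{defect} is $\Fin_\cC(iM,0)=0$. Thus $\rho_\cC$ is fully faithful on $i(\Mod\cS)$. This gives \eqref{formula} and the first embedding.

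The functor $j:(\Mod\cK)/\cK\to(\Mod\cC)/\cC$ is fully faithful: apply \eqref{quotient} on both sides, writing the target as a filtered colimit of objects of $\cK$. The restriction $j^Rc$ is pseudo-perfect, and the triangle $jj^Rc\to c\to ii^Lc$ gives $jj^Rc\cong ii^Lc[-1]$ modulo $\cC$. This gives the second embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The condition $i^R\cK=0$ says that $\Hom(ii^Lc,k)=0$ for all $c\in\cC$ and $k\in\cK$. If it holds, the system in \eqref{formula} is constant and we get \eqref{KS}. Conversely, for $d=k\in\cK$ the left side of \eqref{KS} vanishes, and the right side is $\Hom(ii^Lc,k)[1]$.

If $\cC$ is smooth, Serre duality gives
\[
\Hom(ii^Lc,k)=\Hom(\Phi^{-1}k,ii^Lc)^*=\Hom_\cS(i^L\Phi^{-1}k,i^Lc)^*.
\]
This vanishes for all $c$ exactly when $\Phi^{-1}k\in\cK$.
\end{proof}

\vspace{2mm}
Next we construct the compactifications of Theorem \ref{nagata}.
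\vspace{2mm}

We work in the $\infty$-categories of dg algebras and of dg categories up to Morita equivalence. A dg algebra $R$ is homotopically finitely presented when $\Map(R,-)$ preserves filtered colimits. We use four standard facts.
\begin{itemize}
\item[(F1)] Tensoring with a dg category preserves fully faithful functors and localization sequences \cite{Drinfeld}.
\item[(F2)] The functor $\Perf$ preserves filtered colimits of dg algebras. Homotopical finite presentation is Morita invariant and implies smoothness. Pseudo-perfect modules over a smooth category are perfect \cite[\S2]{TV}.
\item[(F3)] A perfect module over a dg algebra whose class in $K_0$ vanishes is \emph{finite semi-free}, that is, a finite extension of shifts of the free module \cite[Theorem 2.1]{Thomason}.
\item[(F4)] The functor $R\mapsto(\Perf R,R)$, to categories with a marked object, is fully faithful and left adjoint to taking endomorphisms \cite[\S4.8.5]{HA}. In particular, $\Map(E,T)$ is the space of $(T,E)$-bimodules together with an identification of the underlying left module with $T$.
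\end{itemize}

To \emph{attach a cell} to a dg algebra $B$ is to form $B\langle x\rangle$ with $dx\in B$; this freely adds a nullhomotopy of a cocycle. A \emph{finite cell extension} is a finite composite of cell attachments. An \emph{$E$-algebra} is a dg algebra with a map from $E$.

If $F$ is a finite cell extension of $E$, then the fold map $F\sqcup_EF\to F$ is a finite cell extension, with one cell for each cell of $F$. It follows that finite cell $E$-algebras are closed under finite colimits. They include the free $E$-algebras on one generator, so every $E$-algebra is a filtered colimit of them.

For $z\in\cC$, the \emph{one-point extension} $\cC[z]$ is obtained by freely adjoining an object $e$ and a morphism $e\to z$. It contains $\cC$ as a full subcategory, and
\[
\End(e)=\bK,\qquad\Hom(e,x)=\Hom(z,x),\qquad\Hom(x,e)=0\qquad(x\in\cC).
\]

\begin{lemma}\label{cells}
Let $\cC$ be proper.
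\begin{enumerate}
\item The category $\cC[z]$ is proper. A functor out of $\cC[z]$ has perfect graph if its restriction to $\cC$ does. In particular, $\cC[z]$ is smooth if $\cC$ is.
\item Let $\cC\to\Perf B$ be a localization with finitely generated kernel, whose essential image contains the free module. Let $B\to B'$ be a finite cell extension. Then $\cC\to\Perf B'$ extends to a localization $\cC'\to\Perf B'$ with the same properties, where $\cC'$ is obtained from $\cC$ by finitely many one-point extensions. Each adjoined object becomes isomorphic in $\Perf B'$ to an object of the preceding stage.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Properness is clear. Given $f:\cC[z]\to\cS$, let $\Gamma'$ be the perfect bimodule induced from the graph of $f|_\cC$. The cone of $\Gamma'\to\Gamma_f$ vanishes on $\cC$, so it equals $e\otimes L$, where $L$ is its value at $e$. The module $\Gamma_f(e,-)$ is representable, and $\Gamma'(e,-)$ is perfect because $\cC[z]$ is proper. So $L$ is perfect, and hence so is $\Gamma_f$. For the last claim take $f$ to be the identity.

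(2) It suffices to attach one cell, along a cocycle $b:B[n]\to B$. Representing $b$ by a roof, we find a morphism $x\to y$ in $\cC$ whose image is isomorphic to $b$. Let $z$ be its fiber. A functor out of $\cC[z]$ which inverts $e\to z\to x$ is the same as a functor out of $\cC$ with a section of the image of $z\to x$. Such a section is the same as a nullhomotopy of the image of $x\to y$. By (F4), the quotient of $\cC[z]$ by the old kernel and $\Cone(e\to x)$ therefore has the universal property of $\Perf B'$.
\end{proof}

Starting from $\cC=\Perf\bK$, this recovers the known fact that finite cell algebras have smooth compactifications \cite{EfimovWall}. We use it to lift arbitrary perfect bimodules to proper categories.

\begin{lemma}\label{lift}
Let $T,U$ be dg algebras and $X\in\Perf(T\otimes U)$. There are a smooth proper category $\cD$, a finitely generated thick subcategory $\cA\subset\cD$, and a functor $\cA\to\Perf T$, such that $X$ is the image of an object of $\cA\otimes\Perf U$.
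\end{lemma}
\begin{proof}
Let $L=\End_T(T^{\oplus\mathbb N})$, so that $\Perf L$ is the thick subcategory of $\Mod T$ generated by $T^{\oplus\mathbb N}$. There is a map $L\to Q$ giving a localization sequence
\[
0\to\Perf T\to\Perf L\to\Perf Q\to0.
\]
The endofunctor $\Sigma=(-)^{\oplus\mathbb N}$ of $\Perf L$ satisfies $\Sigma\cong\Sigma\oplus1$, so $K_0(L\otimes U)=0$. By (F3), the image $X_L\in\Perf(L\otimes U)$ of $X$ is finite semi-free.

By (F2), $X_L$ is induced from a finite semi-free module $X_1$ over $F_1\otimes U$, for some map $F_1\to L$ from a finite cell $\bK$-algebra. The module $X_1$ vanishes after induction to $Q$. By (F2) again, $F_1\to Q$ factors through a finite cell extension $F_1\to F_2$ such that $X_1$ already vanishes after induction to $F_2$.

Apply Lemma \ref{cells} to $\bK\to F_1\to F_2$. We obtain smooth proper categories $\cD_1\subset\cD$, with compatible localizations $\cD_1\to\Perf F_1$ and $\cD\to\Perf F_2$. Let $\cA$ be the kernel of the latter. The essential image of the localization $\cD_1\otimes\Perf U\to\Perf(F_1\otimes U)$ is closed under cones and contains the free module. So $X_1$ lifts to some $\widetilde X\in\cD_1\otimes\Perf U$. Since $\widetilde X$ vanishes over $F_2$, it lies in $\cA\otimes\Perf U$ by (F1).

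The functor $\cD\to\Perf F_2\to\Perf Q$ has a given lift to $\Perf L$ on $\cD_1$. We extend this lift to $\cD$, one adjoined morphism $e\to z$ at a time. In $\Perf Q$, the object $e$ is isomorphic to an object $x$ which has already been lifted. So the morphism is represented by a roof $x\leftarrow e'\to z$ in $\Perf L$, and we lift it to $e'\to z$.

The resulting functor $\cD\to\Perf L$ carries $\cA$ into $\Perf T$ and $\widetilde X$ to $X_L$. As $\Perf(T\otimes U)\to\Perf(L\otimes U)$ is fully faithful, its restriction to $\cA$ carries $\widetilde X$ to $X$.
\end{proof}

Given a functor $V:\cA\otimes\cB\to\Perf\bK$ and objects $X\in\cA\otimes\cS^{\op}$ and $Y\in\cB\otimes\cS$, we write $V(X,Y)\in\cS\otimes\cS^{\op}$ for the contraction of $X\otimes Y$ along $V$.

\begin{lemma}\label{contraction}
If $\cS=\Perf R$ is smooth, then $\Delta_\cS\cong V(X,Y)$ for some such $V,X,Y$ with $\cA$ and $\cB$ proper.
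\end{lemma}
\begin{proof}
By Lemma \ref{lift}, there are $\cA_0\subset\cD$ and $\alpha:\cA_0\to\cS$ such that $\Delta_\cS$ lifts to $\cA_0\otimes\cS^{\op}$. By (F2), it lifts further to some $X_0\in\cF\otimes\cS^{\op}$ along a functor $\phi:\cF\to\cA_0$, where $\cF$ is the category of perfect modules over a finite cell algebra. In particular $\cF$ is smooth.

Let $g$ generate $\cD$. The left $\cF$-module $\Hom_\cD(g,\phi(-))$ is pseudo-perfect, hence perfect, and so is an object of $\cF^{\op}$. Let $\cB\subset\cF^{\op}$ be the thick subcategory it generates. Then
\[
V_0(x,b):=\Hom_\cF(b,x)
\]
is finite dimensional for $x\in\cF$ and $b\in\cB$. In particular $\cB$ is proper.

Consider the bimodule $Z(x,d)=\Hom_\cD(d,\phi x)$. It is the restriction of the perfect bimodule $\Delta_\cD$, so it lies in $\cB\otimes\cD$. Its contraction with $x\in\cF$ along $V_0$ is $\phi x$. Since $\phi$ lands in $\cA_0$, the image of $Z$ vanishes in $\cF^{\op}\otimes(\cD/\cA_0)$, and hence in the full subcategory $\cB\otimes(\cD/\cA_0)$. By (F1), $Z\in\cB\otimes\cA_0$.

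We may therefore put $Y=(1\otimes\alpha)Z$, and then
\[
V_0(X_0,Y)=(\alpha\phi\otimes1)X_0=\Delta_\cS.
\]
Finally, apply Lemma \ref{lift} once more, to lift $X_0$ to $X\in\cA\otimes\cS^{\op}$ along a functor $\cA\to\cF$ with $\cA$ proper. Let $V$ be the pullback of $V_0$.
\end{proof}

\begin{lemma}\label{euler}
If $\cS=\Perf R$ is smooth, there are a proper category $\cC_0$ and a functor $f:\cC_0\to\cS$ with perfect graph, whose image generates $\cS$, such that
\[
[\cS\otimes_{\cC_0}\cS]=[\Delta_\cS]\quad\text{in }K_0(\cS\otimes\cS^{\op}).
\]
\end{lemma}
\begin{proof}
Let $\cC$ be proper and $G\in\cC\otimes\cS^{\op}$. Each $G(x,-)$ is perfect, so $G$ is the graph of a functor $f_G:\cC\to\cS$. The assignment $G\mapsto f_G$ is the exact contravariant functor determined by
\begin{equation}\label{fG}
f_{c\otimes s}(x)=\Hom_\cC(x,c)^*\otimes s.
\end{equation}
Put $\nu(\cC,G)=[(f_G\otimes1)G]=[\cS\otimes_\cC\cS]$, and let $H\subset K_0(\cS\otimes\cS^{\op})$ be the set of all these classes. We first show that $[\Delta_\cS]\in H$.

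Taking products of categories shows that $H$ is closed under addition. If $J$ is a finite dimensional graded algebra, \eqref{fG} gives $f_{G\otimes J}(x\otimes J)=J^*\otimes f_G(x)$. Hence
\begin{equation}\label{chi}
\nu(\cC\otimes\Perf J,\,G\otimes J)=\chi(J)\,\nu(\cC,G).
\end{equation}
The square-zero algebra $J=\bK\oplus\bK^2[-1]$ has $\chi(J)=-1$. So $H$ is a subgroup.

Take $V,X,Y$ from Lemma \ref{contraction}. Glue $\cA$ and $\cB^{\op}$ into a proper category $\cC$ by setting
\[
\Hom(a,b)=V(a,b)^*,\qquad\Hom(b,a)=0.
\]
Let $Y^\vee$ denote $Y$ regarded as an object of $(\cB\otimes\cS)^{\op}=\cB^{\op}\otimes\cS^{\op}$. By \eqref{fG}, the functor $f_X$ vanishes on $\cB^{\op}$, and $f_{Y^\vee}$ restricts to $V(-,Y)$ on $\cA$. Expanding the four terms gives
\[
\nu(\cC,X\oplus Y^\vee)=\nu(\cA,X)+\nu(\cB^{\op},Y^\vee)+[V(X,Y)].
\]
Hence $[\Delta_\cS]=[V(X,Y)]$ lies in $H$.

To make the image generate, take the product with the pair $(\Perf J,J\otimes R)$ for $J=\bK\oplus\bK[-1]$. This leaves $\nu$ unchanged by \eqref{chi}, and puts the generator $J^*\otimes R$ in the image.
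\end{proof}

The category $\cC_0$ need not be of finite type. The next lemma substitutes for this. Write $\Map^{pf}(E,T)\subset\Map(E,T)$ for the union of the components consisting of maps with perfect graph.

\begin{lemma}\label{open}
Let $E$ be a proper dg algebra.
\begin{enumerate}
\item The functor $\Map^{pf}(E,-)$ preserves filtered colimits.
\item If $T=\varinjlim T_a$ is a filtered colimit of $E$-algebras and $E\to T$ has perfect graph, then so does $E\to T_a$ for some $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $E$ is proper, forgetting its action defines a functor $\Perf(E\otimes T^{\op})\to\Perf(T^{\op})$. By (F4), $\Map^{pf}(E,T)$ is the fiber over $T$ of the induced map on spaces of objects. Now apply (F2).

(2) The graph $\Gamma_T$ is $T$ regarded as a $(T,E)$-bimodule. By (F2) it is induced from a perfect $(T_a,E)$-bimodule $X$. The map $X\to\Gamma_T=\varinjlim\Gamma_{T_b}$ factors through some stage. Increasing $a$, we get a map $X\to\Gamma_{T_a}$ which becomes invertible after induction to $T$. Its cone is perfect as a left $T_a$-module, because $E$ is proper. So the cone vanishes after induction to some $T_b$, and $\Gamma_{T_b}$ is perfect.
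\end{proof}

\begin{proof}[Proof of Theorem \ref{nagata}]
Let $\cS$ be of finite type, and take $f:\cC_0\to\cS$ from Lemma \ref{euler}. A generator of $\cC_0$ and its image present $f$ as a map of dg algebras $E\to R$. Here $E$ is proper, $\cS=\Perf R$, and $R$ is homotopically finitely presented by (F2). The bimodule
\[
\Omega=\fib(R\otimes_ER\to R)
\]
is perfect with vanishing class, so it is finite semi-free by (F3).

We claim that $E\to R$ is a finite cell extension. Granting this, apply Lemma \ref{cells}(2) to the identity of $\Perf E$. It extends $f$ to a localization $\cC\to\cS$ with finitely generated kernel. By Lemma \ref{cells}(1), $\cC$ is proper and smooth along $\cS$, as required.

To prove the claim, write $R=\varinjlim F_a$ as a filtered colimit of finite cell $E$-algebras. By Lemma \ref{open}(2) we may assume that every $E\to F_a$ has perfect graph. Any composite $E\to R\to F_a$ also has perfect graph. So the space of $E$-algebra maps is
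\[
\Map_E(R,F_a)=\fib\big(\Map(R,F_a)\to\Map^{pf}(E,F_a)\big),
\]
the fiber being taken over the structure map. By Lemma \ref{open}(1) and the finite presentation of $R$, the colimit of these spaces is $\Map_E(R,R)$. Lifting the identity, we find a finite cell $E$-algebra $F$ and $E$-algebra maps $R\xrightarrow{\sigma}F\xrightarrow{\pi}R$ with $\pi\sigma\simeq1$.

Let $R'$ be the coequalizer of $1,\sigma\pi:F\to F$ in $E$-algebras. It is a finite cell $E$-algebra. A map $R'\to T$ consists of maps $g:R\to T$ and $h:F\to T$ with homotopies $g\simeq h\sigma$ and $h\simeq g\pi$, as one sees by eliminating $g$. Eliminating $h$ instead, it consists of a point $g\in\Map_E(R,T)$ and a loop at $g$.

Such a loop is a lift of $g$, as a map of $E$-algebras, to $T\otimes C^*(S^1;\bK)$. The latter is the trivial square-zero extension $T\oplus T[-1]$. So the loop is a derivation $R\to T[-1]$ relative to $E$, or equivalently a bimodule map $\Omega[1]\to T$. This identifies $R'$, as an $E$-algebra, with a tensor algebra:
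\[
R'\simeq\Tens_R(\Omega[1]).
\]
If $(R\otimes R)[n]\to M\to M'$ is an exact triangle of bimodules, then $\Tens_R(M')$ is obtained from $\Tens_R(M)$ by attaching one cell. Since $\Omega[1]$ is finite semi-free, finitely many such steps lead from $R'$ to $\Tens_R(0)=R$. So $E\to R'\to R$ is a finite cell extension, proving the claim.

Conversely, let $\cC=\Perf E$ be proper and smooth along $\cS=\Perf R$, where $R$ is the endomorphism algebra of the image of $E$. Suppose that $\cK$ is generated by one object $k$. Then $\Map(R,T)$ is the union of the components of $\Map(E,T)$ on which $k\otimes_ET=0$, and these all lie in $\Map^{pf}(E,T)$. In a filtered colimit, the vanishing of a perfect module is detected at a finite stage. By Lemma \ref{open}(1), $\Map(R,-)$ therefore preserves filtered colimits.

If $\cK$ is arbitrary, write $\cS=\varinjlim\cC/\cK_a$ with $\cK_a\subset\cK$ finitely generated. By Lemma \ref{open}(2), $\cC$ is smooth along some $\cC/\cK_a$. This category is then of finite type, and $\cS$ is a localization of it. In the other direction, if $\cC$ is smooth along a category, it is smooth along each of its localizations.
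\end{proof}

\appendix

\section{A strict model for $\Sinf$}\label{strict}

Assume the hypotheses of Theorem \ref{main}, and fix a dg model of $\cC$. For semi-free dg modules $M,N$, let $I(M,N)\subset\Hom_\cC(M,N)$ consist of the maps which land in a finitely generated semi-free submodule of $N$. These form a two-sided dg ideal.

The module $N$ is the directed union of such submodules. So by \eqref{quotient}, the strict quotient by $I$ is a model for $(\Mod\cC)/\cC$; this is \cite[Proposition 2.1]{Efimov}. Choose semi-free models $M_c$ of the modules $ii^Lc$. By Theorem \ref{main}, the complexes $\Hom_\cC(M_c,M_d)/I(M_c,M_d)$, with ordinary composition, form a dg model for $\Sinf$ on the objects of $\cC$.

Suppose that $c$ and $d$ have cofinal sequences of wrappings $c_0\to c_1\to\cdots$ and $d_0\to d_1\to\cdots$. We may take $M_c=\bigoplus_m(c_m\oplus c_m[1])$ to be the mapping telescope, and likewise $M_d$. Put $H_{nm}=\Hom_\cC(c_m\oplus c_m[1],d_n\oplus d_n[1])$. Then
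\[
\Hom_{\Sinf}(c,d)=\Big(\prod_m\bigoplus_nH_{nm}\Big)\Big/\Big(\bigoplus_n\prod_mH_{nm}\Big).
\]
In words, morphisms are column-finite matrices modulo matrices with finitely many nonzero rows. The differential is the commutator with the telescope differentials, and composition is matrix multiplication.

\section{$\Sinf$ for arbitrary $\cS$}\label{arbitrary}

The construction in the first part imitates the directed categories used to define wrapped Fukaya categories \cite{GPS}. Resolutions of a similar kind are used in \cite{EfimovRigidity}.

\begin{proof}[Proof of Theorem \ref{all}(1)]
Fix a strict dg model of $\cS$, discarding objects whose identity is zero. We build dg categories $\emptyset=\cO_0\subset\cO_1\subset\cdots$ with compatible faithful dg functors $q$ to $\cS$.

The category $\cO_{n+1}$ has one new object $p$ for each pair $(s,Q)$, where $s\in\cS$ and $Q$ is a dg submodule of the left $\cO_n$-module $\Hom_\cS(s,q(-))$ with $\sum_{p'}\dim Q(p')<\infty$. We set
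\[
q(p)=s,\qquad\End(p)=\bK,\qquad\Hom(p,p')=Q(p')\quad(p'\in\cO_n),
\]
and add no other morphisms. Let $\cO=\bigcup\cO_n$ and $\cC=\Perf\cO$. Morphisms between distinct objects lower the level $n$, and
\begin{equation}\label{finite}
\sum_{p'}\dim\Hom_\cO(p,p')<\infty\quad\text{for each }p.
\end{equation}
In particular $\cC$ is locally proper.

Order the objects over $s$ by declaring $p\succeq p'$ if $1_s\in\Hom_\cO(p,p')$. Let $\cK\subset\cC$ be generated by the cones of all these morphisms. By \eqref{finite}, finitely many elements of $\Hom_\cS(s,q(-))$ always lie in some $Q$ as above. So the order is directed, and
\[
\varinjlim_{q(p)=s}\Hom_\cO(p,-)=\Hom_\cS(s,q(-)).
\]
This left module vanishes on $\cK$, and differs from $\Hom_\cO(p,-)$ by a colimit of objects of $\cK^{\op}$. It is therefore $\Hom_{\cC/\cK}(p,-)$. Thus $q$ identifies $\cC/\cK$ with $\cS$.

For dg $\cO$-modules $M,N$, the normalized bar resolution computes $\Fin_\cC(M,N)$ as
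\[
\prod_{p_n\to\cdots\to p_0}\Hom_\bK\big(\Hom(p_1,p_0)\otimes\cdots\otimes\Hom(p_n,p_{n-1}),\ N(p_n)\otimes M(p_0)^*\big)[-n],
\]
where the product is over chains of distinct objects. Only finitely many chains starting at a given object $p$ contribute, and for each of them the source is finite dimensional. So a cochain involves only a finite dimensional subspace of each $N(p)$. By \eqref{finite}, these subspaces generate a dg submodule of $N$ with finite dimensional values.

Hence, for every $N$, each cohomology class of $\Fin_\cC(M,N)$ comes from a pseudo-perfect module mapping to $N$. Applied to the modules $N/P$, this shows that each class in the system \eqref{defect} for $\cP=\cC^{pp}$ dies at a later stage. So $\rho_{\cC^{pp}}$ is fully faithful, and we conclude by Lemma \ref{adjunction} and \eqref{quotient}.
\end{proof}

The counterexample comes from a compact operator of infinite rank over $\bK[[u]]$, a phenomenon familiar from the theory of nuclear modules (compare \cite{EfimovRigidity}).

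\begin{proof}[Proof of Theorem \ref{all}(2)]
Let $J=\bK[\epsilon]/\epsilon^2$ with $|\epsilon|=1$. Let $U=\bigoplus_{n\ge1}\bK$ be a trivial $J$-module in degree zero, with coordinate projections $\pi_n$. The bar resolution gives
\[
\End_J(U)=\End_\bK(U)[[u]],\qquad\End(\overline U)=\End_{\Calk}(U)[[u]],\qquad|u|=0.
\]
Put $\delta=\sum_nu^n\pi_n$, and let $V=\Cone(\delta)$ and $V'=U\oplus U[1]$. Each $\pi_n$ has rank one, so $\overline\delta=0$ and $\overline V\cong\overline{V'}$.

However, $V$ and $V'$ are not isomorphic in $(\Mod J)/J^{pp}$. To see this, consider the exact functor
\[
t(N)=\Hom_J(\bK,N)[u^{-1}]=\big(N[[u]],\,d+u\epsilon\big)[u^{-1}]
\]
to complexes of $\bK((u))$-vector spaces. By the perturbation lemma, $(N[[u]],d+u\epsilon)$ is homotopy equivalent to a complex with underlying module $H^*(N)[[u]]$. So $t$ takes pseudo-perfect modules to perfect complexes. Finite dimensionality of $H^{-1}t(N)$ therefore depends only on the isomorphism class of $N$ in $(\Mod J)/J^{pp}$. Now $\delta$ is injective on $t(U)=U((u))$, since it multiplies the $n$-th coordinate by $u^n$. Thus $H^{-1}t(V)=0$, whereas $H^{-1}t(V')=U((u))$.

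Let $\cS$ be generated by three objects $a,b,b'$, with
\[
\End(a)=J,\quad\End(b)=\End(b')=\bK,\quad\Hom(a,b)=V,\quad\Hom(a,b')=V',
\]
and no other morphisms. The module represented by $a$ is pseudo-perfect, so $a\cong0$ in $\Sinf$. Up to one dimensional modules, those represented by $b$ and $b'$ are the pullbacks of $V$ and $V'$ along the functor $\cS\to\Perf J$ which kills $b$ and $b'$. So $b\cong b'$ in $\Sinf$.

Suppose that the natural map in \eqref{formula} is an isomorphism for some locally proper $\cC$ and all $c,d$. Then $\rho_\cC$ is fully faithful on the objects $ii^Lc$, and hence on their summands. It follows that $ia\cong0$ and $ib\cong ib'$ in $(\Mod\cC)/\cC$. The first statement says that $ia\in\cC$. So the functor $\Hom(ia,-):\Mod\cC\to\Mod J$ carries $\cC$ into $J^{pp}$. It sends $ib$ to $V$ and $ib'$ to $V'$, whence $V\cong V'$ in $(\Mod J)/J^{pp}$. This is a contradiction.
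\end{proof}

\section{A converse to Theorem \ref{main}}\label{necessity}

\begin{proposition}
In \eqref{seq}, let $\cC$ be locally proper and $\cS$ smooth. Then $\rho_\cC$ is fully faithful on $i(\Mod\cS)$ if and only if $\cC$ is smooth along $\cS$.
\end{proposition}
\begin{proof}
Sufficiency was shown in the proof of Theorem \ref{main}. Assume full faithfulness. We work in $\Mod(\cC\otimes\cS^{\op})$. Call a bimodule $Z$ \emph{pointwise perfect} if every $Z(x,-)$ is perfect. The graph $\Gamma$ is pointwise perfect, and so is every perfect bimodule, since $\cC$ is locally proper. A map is \emph{phantom} if its composite with every map from a perfect object vanishes. Phantom maps are exactly the filtered colimits of null maps, so exact colimit-preserving functors preserve them.

Let $\theta$ be the functor of tensoring over $\cS$ with the double dual $\Delta_\cS^{**}$. There is a natural map $Z\to\theta Z$, which for pointwise perfect $Z$ is the canonical map $Z\to Z^{**}$. Consider the map of exact functors of $Z$
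\[
\varinjlim_{X\to Z,\ X\text{ perfect}}\Hom(\Gamma,\theta X)\longrightarrow\Hom(\Gamma,\theta Z).
\]
For $Z=iN\otimes\Hom_\cS(s,-)$, Lemma \ref{adjunction} identifies its cone with \eqref{defect} for the pair $iM,iN$, where $M=\Hom_\cS(s,-)^*$. So it is an isomorphism for these $Z$. Since $\cS$ is smooth, $\Gamma=(i\otimes1)\Delta_\cS$ lies in the thick subcategory they generate. Hence $\Gamma\to\theta\Gamma$ factors through $\theta X\to\theta\Gamma$, for some $X\to\Gamma$ with $X$ perfect.

Put $Y=\Gamma/X$. The composite $\Gamma\to Y\to Y^{**}$ vanishes. For perfect $P$, the map $\Hom(P,Y)\to\Hom(P,Y^{**})=\Hom(P,Y)^{**}$ is injective on cohomology. Therefore every map from a perfect object to $\Gamma$ lifts to $X$.

Choose $d\in\cC$ with $X\in\langle d\rangle\otimes\cS^{\op}$, and define
\[
\beta Z=\Cone\big(d\otimes Z(d,-)\to Z\big).
\]
This functor preserves colimits, perfect objects, and pointwise perfect objects. Every map $d\otimes L\to Z$ becomes null in $\beta Z$. By induction on the number of cones needed to build $X$, the natural map $X\to\beta^nX$ vanishes for some $n$. By the previous paragraph, the natural map $\eta:\Gamma\to\beta^n\Gamma$ is then phantom. Its fiber is perfect, being an extension of the bimodules $d\otimes(\beta^m\Gamma)(d,-)$ for $m<n$.

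Thus
\[
\Gamma\xrightarrow{\ \eta\ }\beta^n\Gamma\xrightarrow{\beta^n\eta}\beta^{2n}\Gamma\xrightarrow{\beta^{2n}\eta}\cdots
\]
is a sequence of phantom maps with perfect fibers. Its colimit vanishes, so $\Gamma$ is the sequential colimit of the perfect objects $P_m=\fib(\Gamma\to\beta^{mn}\Gamma)$. By the telescope triangle, the phantom map $\eta$ factors through $\bigoplus_mP_m[1]$. Its composite with the phantom map $\beta^n\eta$ therefore vanishes. So $\Gamma$ is a retract of $P_2$, and is perfect.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Drinfeld}
V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem{Efimov}
A. I. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem{EfimovCompact}
A. I. Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}, Invent. Math. 222 (2020); arXiv:1805.09283.

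\bibitem{EfimovWall}
A. I. Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint. See also his survey \emph{Smooth compactifications in derived non-commutative geometry}, EMS Press.

\bibitem{EfimovRigidity}
A. I. Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.

\bibitem{GGV}
S. Ganatra, Y. Gao, and S. Venkatesh, \emph{Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

\bibitem{GPS}
S. Ganatra, J. Pardon, and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem{Gao}
Y. Gao, \emph{Solid categorical completion and Serre duality}, arXiv:2611.39426.

\bibitem{KS}
T. Kuwagaki and V. Shende, \emph{Adjoints, wrapping, and morphisms at infinity}, arXiv:2309.17062.

\bibitem{HA}
J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Mather}
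M. Mather, \emph{Counting homotopy types of manifolds}, Topology 4 (1965).

\bibitem{Thomason}
R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).

\bibitem{TV}
B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\end{thebibliography}

\end{document}
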